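\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\lo}{\mathsf o}
\newcommand{\lD}{\mathsf D}
\newcommand{\lE}{\mathsf E}
\newcommand{\lT}{\mathsf T}

\title{Maximal emergence via persistent non-existence of averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that pointwise emergence of the largest possible order can survive any prescribed compact set of small perturbations. On every closed manifold of dimension $d\ge3$ there is an open set of $C^\infty$ diffeomorphisms, each compact subset of which has a translate consisting of maps with a wandering domain where the pointwise emergence is stretched exponential of order $d$. Hence this behavior is not Haar null, and some diffeomorphism keeps it under all small real-analytic perturbations. The proof is a quadratically convergent renormalization scheme, based on return maps whose linear response to perturbations vanishes.
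\end{abstract}

\maketitle

\section{Introduction}

Time averages of a smooth system may diverge for a set of initial states of positive volume. The classical example, attributed to Bowen, is a planar flow with an attracting heteroclinic cycle, and it disappears when the cycle is broken. Ruelle \cite{Ru} and Takens \cite{Tak} asked whether the phenomenon can be \emph{persistent}. Berger \cite{Be17} later introduced \emph{emergence} to measure the statistical complexity of a system. He conjectured that high emergence is locally typical, and proposed to test this against several notions of typicality, among them those of \cite{HuK}. Kiriki, Nakano and Soma \cite{KNS} joined the two questions through \emph{pointwise emergence}, which measures how badly the averages along one orbit diverge. They found super-polynomial pointwise emergence for a dense subset of every Newhouse open set, and asked whether a larger set of maps has it.

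In this paper we obtain the largest rate that the dimension allows, and we obtain it for all members of an arbitrary compact family of small perturbations at once.

\subsection{Emergences}
Let $M$ be a closed Riemannian manifold of dimension $d$, and $F:M\to M$ a continuous map. We give the space of probability measures on $M$ the first Wasserstein distance $W_1$. Let $\mathcal A_x(F)$ be the set of accumulation points of the empirical measures $\frac1n\sum_{t<n}\delta_{F^t(x)}$. The \emph{pointwise emergence} $\mathscr E_x(\epsilon,F)$ of \cite{KNS} is the least number of closed $\epsilon$-balls that cover $\mathcal A_x(F)$. Its \emph{order} is
\[
\Ord_x(F)=\limsup_{\epsilon\to0}\frac{\log\log\mathscr E_x(\epsilon,F)}{-\log\epsilon},
\]
taken to be $0$ when the empirical measures converge. Positive order implies super-polynomial growth. By \cite[Theorem 1.3]{BBo}, the covering numbers of the whole space of probability measures have order $d$. Therefore
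\begin{equation}\label{eq:upper}
\Ord_x(F)\le d .
\end{equation}

\subsection{Historic behavior}
A point has \emph{historic behavior} if its empirical measures diverge. A \emph{wandering domain} is a non-empty connected open set whose forward images are pairwise disjoint. Colli and Vargas \cite{CV} constructed a historic wandering domain near a homoclinic tangency, and Kiriki and Soma \cite{KS} showed that such domains occur densely in Newhouse open sets. The results closest to ours are those of \cite{KNS} and of Berger and Biebler \cite{BBi}. The latter give pointwise emergence of positive order for dense sets of smooth and analytic surface diffeomorphisms, and for dense sets of parameters in non-degenerate five-parameter unfoldings. All these constructions adjust the map infinitely often, and give no control after a further perturbation.

Maximal order is known for some non-invertible maps in real or complex dimension one, through the maximal oscillation of Hofbauer and Keller \cite{HoK} and of Talebi \cite{Tal}. For Berger's \emph{metric} emergence, which counts the statistics of different orbits, it is locally generic \cite{BBo} and Kolmogorov typical among symplectomorphisms with a non-degenerate elliptic point. We refer to \cite{Be26} for these results. As far as we know, no smooth diffeomorphism with pointwise emergence of maximal order on a set of positive volume has appeared before.

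\subsection{Main results}
From now on $d\ge3$, and $D\subset M$ is the interior of a smoothly embedded closed ball. If $M$ is connected, $D$ may have volume as close to full as we wish.

\begin{mainthm}\label{A}
There is a non-empty open set $\mathcal U\subset\Diff^\infty(M)$ with the following property. For every compact set $\mathcal K\subset\mathcal U$ there is $g\in\Diff^\infty(M)$ such that, for every $f\in\mathcal K$, the ball $D$ is a wandering domain of $f\circ g$ and
\[
\Ord_x(f\circ g)=d\qquad\text{for all }x\in D .
\]
\end{mainthm}

Let $\mathcal H$ be the set of $C^\infty$ diffeomorphisms for which $D$ is a wandering domain with $\Ord_x=d$ at all of its points. Recall that a subset of a Polish group is \emph{Haar null}, or \emph{shy}, if some Borel probability measure gives zero mass to all of its two-sided translates \cite{Ch,HuK}. The complement of such a set is called \emph{prevalent}.

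\begin{cor}\label{cor}
\begin{enumerate}
\item $\mathcal H$ is not Haar null in $\Diff^\infty(M)$. So no bound on the order better than \eqref{eq:upper} holds at almost every point for a prevalent set of diffeomorphisms.
\item Fix a real-analytic structure on $M$ and a complex neighborhood of $M$. There is $F\in\Diff^\infty(M)$ such that $h\circ F\in\mathcal H$ for every real-analytic diffeomorphism $h$ that extends holomorphically to this neighborhood and is close enough to the identity there.
\end{enumerate}
\end{cor}

\begin{proof}
Every Borel probability measure gives positive mass to a compact set $\mathcal K'$ contained in a translate $g_1\mathcal U$. Theorem \ref{A} gives $g$ with $g_1^{-1}\mathcal K'g\subset\mathcal H$, which proves (1). For (2), fix $f_0\in\mathcal U$. By Cauchy's estimates the maps $h\circ f_0$ lie in a compact subset of $\mathcal U$. Take $F=f_0\circ g$.
\end{proof}

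This is in contrast with the fast growth of the number of periodic points. That phenomenon is locally generic \cite{Ka}, but has probability zero in the related sense of Hunt and Kaloshin; see \cite{HuK}.

If $g$ is only required to be finitely smooth, compactness is unnecessary.

\begin{mainthm}\label{B}
For every integer $r\ge1$ and every $\epsilon>0$, there are a non-empty open set $\mathcal U\subset\Diff^\infty(M)$ and $g\in\Diff^r(M)$ such that, for every $f\in\mathcal U$, the ball $D$ is a wandering domain of $f\circ g$ and $\Ord_x(f\circ g)\ge d-\epsilon$ for all $x\in D$.
\end{mainthm}

\begin{rmk}
We do not obtain an open or residual subset of $\Diff^r(M)$: in both theorems $g$ is rougher than the perturbations that it resists. We also do not treat surfaces. Thus the question of \cite{KNS} about residual subsets of Newhouse open sets is not settled here.
\end{rmk}

Several ideas in the proof come from elsewhere. Amplifying a tiny shear by an anisotropic rescaling, and composing H\'enon-like maps, are standard in the theory of homoclinic tangencies \cite{Tu}. Lemma \ref{span} is the basic observation of Anders\'en--Lempert theory \cite{AL}. Cancelling an unknown error by repeating the faulty operation in different frames is the principle behind dynamically corrected quantum gates \cite{KLV}. Lemma \ref{count} is a variant of the counting argument of \cite{BBo}.

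\section{Key definitions and outline of proof}

\subsection{Kicks and model maps}
Identify an open subset of $M$ with $\R^d$ so that $D$ is a Euclidean ball far from the origin. We write $z=(x,y)\in\R^{d-1}\times\R$ and use the maximum norm. Put
\[
G_\varphi(x,y)=(x,y+\varphi(x)).
\]
We call $G_\varphi$, or $\varphi$, a \emph{kick}. Fix a smooth function $\beta$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For compactly supported $\Phi$, let $g_\Phi$ be the time-one map of $\Phi(x)\beta(y)\partial_y$. Then $g_{\Phi+\Phi'}=g_\Phi\circ g_{\Phi'}$, and $g_\Phi=G_\Phi$ at points where $|y|\le1$ and $|y+\Phi(x)|\le1$.

We use the alphabet $\mathfrak E=\{\lo,\lD^\pm,\lE^\pm,\lT^\pm\}$ and an extra symbol $*$. Put $\iota(\lT^\pm)=\pm1$, and $\iota(e)=0$ for the other letters. Given a \emph{curvature} $\gamma\in(0,1]$, set
\[
m_\lo=m_{\lT^\pm}=1,\qquad m_{\lD^\pm}=2^{\pm1},\qquad m_{\lE^\pm}(s)=\exp(\pm\gamma s),
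\]
\[
S_e(z)=(z_2,\dots,z_d,\ \varsigma\, m_e(z_2)z_1),\qquad \varsigma=(-1)^{d-1}.
\]
These maps preserve orientation, and $S_\lo^{2d}=\id$.

Given a \emph{width} $R\ge1$, assign the numbers $0,5R,\dots,35R$ to the eight symbols, in a fixed order. Call them $\kappa_e$, with $\kappa_\lo=0$. Put
\[
I_e=[\kappa_e-R,\kappa_e+R],\qquad J=\bigcup_{e\in\mathfrak E\cup\{*\}}[\kappa_e-2R,\kappa_e+2R],\qquad z_*=(\kappa_*,0,\dots,0).
\]
A \emph{cube} is a product $I_{e_1}\times\dots\times I_{e_d}$ with $e_2,\dots,e_d\ne*$. Its \emph{type} is $e_2$. The model map on cubes of type $e$ is
\[
\widehat S_e(z)=(z_2,\dots,z_d,\ \varsigma\, m_e(z_2-\kappa_e)z_1).
\]

\subsection{Return systems}
Let $\mathcal K$ be a set of smooth diffeomorphisms.

\begin{dfn}
A \emph{return system} of width $R$ and curvature $\gamma$ consists of the following data, which do not depend on $f\in\mathcal K$:
\begin{itemize}
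\item a function $\Phi\in C_c^\infty(\R^{d-1})$ and numbers $0<b\le a\le1$;
\item a set $\mathbb Z/H\mathbb Z$ of \emph{rooms}, one of which is denoted $\omega_*$, and points $x_\omega$ such that the sets $x_\omega+aJ^{d-1}$ are disjoint; we call their union $X$;
\item positive integers $T$ and $Q_e$ $(e\in\mathfrak E)$; we put $Q=\max Q_e$.
\end{itemize}
It also includes a smooth function $P_f$ on $X$ for each $f\in\mathcal K$. With
\[
F=f\circ g_\Phi,\qquad \chi_\omega(x,y)=\bigl(x_\omega+ax,\ P_f(x_\omega+ax)+by\bigr),
\]
we require the following for all $f\in\mathcal K$.
\begin{itemize}
\item[(R1)] For each room $\omega$ and each cube $\mathsf C$ of type $e$, there is a smooth map $V_{\omega,\mathsf C}:\mathsf C\to\R^d$, the \emph{error}, with
\[
F^{Q_e}\circ\chi_\omega=\chi_{\omega+\iota(e)}\circ\widehat S_e\circ(\id+V_{\omega,\mathsf C})\quad\text{on }\mathsf C .
\]
Moreover $F^t(\chi_\omega(\mathsf C))$ misses $X\times[-2,2]$ for $0<t<Q_e$.
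\item[(R2)] $F^T(D)\subset\chi_{\omega_*}(\{|z-z_*|\le\tau\})$ for a number $\tau<1$, and $F^t(D)$ misses $X\times[-2,2]$ for $0\le t<T$.
\end{itemize}
We put $\eta_j=\sup\|V_{\omega,\mathsf C}\|_{C^j}$, the supremum being over $f$, $\omega$ and $\mathsf C$.
\end{dfn}

The orbit segment $(F^t(\chi_\omega(z)))_{1\le t\le Q_e}$ in (R1) is the \emph{passage} of type $e$ in room $\omega$ starting from $z$. The chart $\chi_\omega$ depends on $f$, but only through a shear, and shears commute with kicks. This is why we can act on all $f\in\mathcal K$ at once.

Let $\varphi$ be supported in the interior of $J^{d-1}$, and add the function
\begin{equation}\label{eq:bump}
\sum_\omega b\,\varphi\bigl((\,\cdot-x_\omega)/a\bigr)
\end{equation}
to $\Phi$. By (R1) and (R2), the only effect on the orbits we follow is that $G_\varphi$ is applied, in the chart, before each passage. This is valid while their physical $y$-coordinates stay in $[-1,1]$. A \emph{refinement} is a return system obtained in this way, with $X'\subset X$, whose passages are concatenations of old passages. Primes denote its data.

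We also need a finite-dimensional space of errors. Fix an integer $k\ge100$. Let $\mathcal Q_k$ be spanned by the vector fields $\theta^ie^{l\theta z_2}z^\alpha\partial_s$, depending on $\theta\in[0,1]$, where $i,|l|,|\alpha|\le k+1$. Let $\mathcal P_k$ be spanned by the fields
\[
\int_0^1Y\,d\theta,\qquad \partial_\theta^iY|_{\theta=0},\qquad \partial_\theta^iY|_{\theta=1}\qquad(Y\in\mathcal Q_k,\ 0\le i\le k).
\]
It contains all polynomial fields of degree at most $k$. We regard each $V_{\omega,\mathsf C}$ as a vector field in coordinates centered at the center of $\mathsf C$. Let $\zeta$ be the supremum of their $C^{k+1}$ distances to $\mathcal P_k$.

\subsection{Two refinements}
In the next two theorems $\rho$ is a power of $1/2$, small enough in terms of $k$ and the widths. The constants $C$ and $C_j$ depend only on $d$, $k$, the widths and $j$. We assume that $b\le\rho a$ and $\|P_f\|_{C^1}\le1/2$. Both theorems also give
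\begin{equation}\label{eq:cost}
\|\Phi'-\Phi\|_{C^j}\le C_j\,b\,(\rho^6a)^{-j},\qquad \|P_f'-P_f\|_{C^1(X')}\le Cb/a .
\end{equation}
In both, a new passage of type other than $\lT^\pm$ consists of old passages of types other than $\lT^\pm$, all in the old room that contains the new one.

Put $\Lambda_\ell=\{\frac12+\frac i{4\ell}:0\le i<\ell\}^d$.

\begin{thm}[Routing]\label{routing}
Let $R'\ge1$ and $\ell\in\{1,\lfloor\rho^{-1/d}\rfloor\}$. Let $\lambda\in[\rho^k,1]$ and $\gamma\in[\rho,1]$ be powers of $1/2$. Consider a return system of width $1$ and curvature $\gamma$, with $\tau\le\rho^6$ and $\eta_{k+2}\le\lambda\rho^{21}$. It has a refinement of width $R'$ and curvature $1$, with rooms $(\omega,u)$ for $u\in\Lambda_\ell$, such that:
\begin{enumerate}
\item $a'=\rho^6a$, $b'=\lambda\rho^6b$, $Q'\le C\rho^{-2}Q$ and $T<T'\le T+C\rho^{-1}Q$.
\item $\eta_j'\le C_j\lambda^{-1}\rho^{-8}\eta_j$ for all $j\ge1$, and $\tau'\le C\lambda^{-1}\rho^{-8}\eta_1+\rho^k$.
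\item If $\lambda=1$, then $\zeta'\le C(\rho^{-8}\eta_{k+2})^2+\rho^{k+1}$.
\item Consider the old passages forming a new passage in room $(\omega,u)$. A proportion at least $1/(10d)$ of them have type $\lo$ and start within $C\rho^2$ of $u$.
\item There is $p_u\in\R^d$ such that the new passage of type $\lo$ starting from $\xi$ in room $(\omega,u)$ goes through a point $\chi_\omega(p_u+\rho^6\xi')$ with $|\xi'-\xi|\le C\lambda^{-1}\rho^{-8}\eta_1$. The $x$-part of $p_u$ lies in $[\frac14,\frac45]^{d-1}$.
\item Suppose in addition that a set $\Omega$ of old rooms and an integer $s$ with $H(s+1)\le\rho^{-1}$ are given. We can arrange that from time $T$ on, and before time $T'$, the orbit of $D$ begins with $4d(H+s|\Omega|)$ old passages, which include $4ds$ passages of type $\lo$ in each room of $\Omega$.
\end{enumerate}
\end{thm}

\begin{thm}[Correction]\label{correction}
There is $R_k$ with the following property. Every return system of width $R_k$ and curvature $1$ with $\eta_{k+2},\tau\le\rho^{12}$ has a refinement of width $1$ and curvature $\rho$, with the same rooms, such that
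\[
a'=\rho a,\quad b'=\rho b,\quad Q'\le CQ,\quad T<T'\le T+CQ,\quad \tau'\le C\rho^{-1}(\tau+\eta_{k+2}),
\]
\[
\eta_j'\le C_j\bigl(\rho^{-1}(\eta_{k+2}^2+\zeta)+\rho^k(1+\eta_j)\bigr)\qquad(j\ge k+2).
\]
\end{thm}

\subsection{Plan of the proof}
Correction squares the error but flattens the maps $S_{\lE^\pm}$. Their non-constant Jacobian is what allows us to cancel errors in volume. Routing restores the curvature at a polynomial cost, so alternating the two refinements makes the error an arbitrarily high power of $\rho$. We then spend this precision in two ways. We make $b$ very small, so that the functions \eqref{eq:bump} are summable in $C^\infty$. We also create many rooms, among which $D$ shares its time in all possible ways.

Theorems \ref{routing} and \ref{correction} are proved in Sections \ref{s:routing} and \ref{s:corr}, and the main theorems in Section \ref{s:main}.

\section{Preliminary}

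\subsection{Two lemmas}
\begin{lem}\label{comp}
Let $B\subset\operatorname{int}B'$ be compact convex bodies, and let $Y_1,\dots,Y_n$ be smooth maps on $B'$ with $\sum\|Y_t\|_{C^1}$ small. Then $h=(\id+Y_n)\circ\dots\circ(\id+Y_1)$ is defined on $B$, and
\[
\|h-\id\|_{C^j}\le C_j\sum\|Y_t\|_{C^j},\qquad
\Bigl\|h-\id-\sum Y_t\Bigr\|_{C^j}\le C_j\Bigl(\sum\|Y_t\|_{C^{j+1}}\Bigr)^2 .
\]
The second bound holds when the sum on its right is at most $1$. The constants do not depend on $n$.
\end{lem}

\begin{proof}
Write the partial compositions as $\id+Z_t$. They satisfy $\|Z_t\|_{C^1}\le1$. The tame estimate for compositions \cite{Ha} gives
\[
\|Z_t\|_{C^j}\le\|Z_{t-1}\|_{C^j}+C_j\bigl(\|Y_t\|_{C^j}+\|Y_t\|_{C^1}\|Z_{t-1}\|_{C^j}\bigr),
\]
and Gronwall's inequality gives the first bound. For the second, sum the inequalities $\|Y_t\circ(\id+Z_{t-1})-Y_t\|_{C^j}\le C_j\|Y_t\|_{C^{j+1}}\|Z_{t-1}\|_{C^j}$.
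\end{proof}

\begin{lem}\label{count}
Let $B_1,\dots,B_N\subset M$ be compact sets at mutual distance at least $\sigma$. Let $0<w\le1$ and $n=\lfloor wN/32\rfloor\ge1$. Suppose that for each $n$-element set $I\subset\{1,\dots,N\}$ we have a probability measure $\mu_I$ with $\mu_I(B_i)\ge w/n$ for all $i\in I$. Then at least $2^n$ closed balls of radius $\sigma w/16$ are needed to cover the $\mu_I$.
\end{lem}

\begin{proof}
Let $\nu$ be the center of a ball. Let $A$ be the set of $i$ such that $\nu$ gives mass at least $w/(2n)$ to the open $\sigma/2$-neighborhood of $B_i$. These neighborhoods are disjoint, so $|A|\le2n/w\le N/16$. Testing against the $1$-Lipschitz function $(\sigma/2-\operatorname{dist}(\cdot,\bigcup_{i\in I\setminus A}B_i))^+$ gives
\[
W_1(\mu_I,\nu)\ge\frac{\sigma w}{4n}|I\setminus A| .
\]
So if $\mu_I$ is in the ball, at least half of $I$ lies in $A$. The proportion of such sets $I$ is at most $2^n16^{-n/2}=2^{-n}$.
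\end{proof}

\subsection{Routes}\label{s:routes}
A \emph{route} of length $n$ consists of labels $e_1,\dots,e_{n+d-1}$ and smooth functions $\psi_0,\dots,\psi_n$ on $\R^{d-1}$. Its first $d$ and last $d$ labels are $\lo$, except that $e_1=*$ is allowed. Its \emph{value} is
\[
w=G_{\psi_n}\circ S_{e_{n+1}}\circ G_{\psi_{n-1}}\circ\dots\circ G_{\psi_1}\circ S_{e_2}\circ G_{\psi_0}.
\]
At step $t$ the room changes by $\iota(e_{t+1})$. Let $V_t$ be the error of the cube $I_{e_t}\times\dots\times I_{e_{t+d-1}}$ in the current room, in centered coordinates. The \emph{perturbed value} $w_V$ is obtained by replacing each $S_{e_{t+1}}$ with $S_{e_{t+1}}\circ(\id+V_t)$.

A starting point determines \emph{scalars} $v_1,\dots,v_{n+d}$: the position after $G_{\psi_t}$ is $(v_{t+1},\dots,v_{t+d})$. The $t$-th \emph{site} is
\[
(v_{t+1},\dots,v_{t+d-1})+\boldsymbol\kappa_t,\qquad \boldsymbol\kappa_t=(\kappa_{e_{t+1}},\dots,\kappa_{e_{t+d-1}}).
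\]
Suppose that near this site, for $0<t<n$,
\begin{equation}\label{eq:install}
\varphi(x)=\psi_t(x-\boldsymbol\kappa_t)+\kappa_{e_{t+d}}-\varsigma\,m_{e_{t+1}}(x_1-\kappa_{e_{t+1}})\,\kappa_{e_t}.
\end{equation}
Then substitution shows that the kicked return system, read in centered coordinates, follows the factors of $w_V$.

Both refinements are built as follows. Each new room has a \emph{base point} $q\in I_\lo^{d-1}$ and an affine map
\[
A_q(\xi)=\bigl(q+\varrho(\xi_1,\dots,\xi_{d-1}),\ \lambda\varrho\,\xi_d\bigr).
\]
For each new room and each $e\in\mathfrak E$ we choose a route $w^e$, from its base point to that of the target room. We also choose an \emph{entrance route} $w^*$, from $z_*$ to the point $A_q(z_*')$ of some new room. All choices are the same in every old room.

Suppose that we have disjoint boxes in $J^{d-1}$ around the base points, around all interior sites, and around the first site of $w^*$. On the boxes of the interior sites define $\varphi$ by \eqref{eq:install}, and on the last box use the first kick of $w^*$. The box around $q$ contains the sets on which $|\xi_1-\kappa'_e|\le2R'$ and $|\xi_2-\kappa'_{e'}|\le2R'$. These are conditions on $x$ because $d\ge3$. On such a set put
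\[
\varphi=\psi^e_{\rm last}+\psi^{e'}_0,\qquad \chi'=\chi_\omega\circ G_{\Pi-\psi^e_{\rm last}}\circ A_q .
\]
Here $\psi^e_{\rm last}$ is the last kick of the route with letter $e$ that arrives at $q$, and $\psi_0^{e'}$ is the first kick of the route with letter $e'$ that leaves $q$. If there is no such route, the function is $0$. The function $\Pi$ is at our disposal and may depend on $f$ and $\omega$. Finally, cut $\varphi$ off outside these sets and boxes.

Kicks commute, and $\widehat S_e$ sends a cube of type $e$ into $\{\xi_1\in I_e'\}$. Hence the new passage of type $e$, in the new charts, is
\begin{equation}\label{eq:new}
A_{q'}^{-1}\circ G_{\Pi'}^{-1}\circ w^e_V\circ G_\Pi\circ A_q ,
\end{equation}
where $q'$ and $\Pi'$ belong to the target room. This holds provided that the perturbed orbits stay in the boxes and that \eqref{eq:new} is close to $\widehat S_e$. The disjointness conditions in (R1) and (R2) then follow from those of the old system and from the disjointness of the boxes.

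In both constructions the values of $y$ in the old charts are bounded by $C$. As $b\le\rho$, the physical $y$-coordinates stay in $[-1,1]$.

\section{Proof of Theorem \ref{routing}}\label{s:routing}

We take $\varrho=\rho^6$ and $\Pi=0$. Order the new rooms $(\omega,u)$ lexicographically, so that they form $\mathbb Z/\ell^dH\mathbb Z$.

\subsection{The routes}
We prescribe the scalars in advance, with $v_{n+d}=0$, and set
\[
\psi_0=v_d,\qquad \psi_t(x)=v_{t+d}-\varsigma\,m_{e_{t+1}}(x_1)v_t .
\]
The deviations $\delta_t$ of a nearby unperturbed orbit from the scalars then obey
\[
\delta_{t+d}=\varsigma\,m_{e_{t+1}}(v_{t+1}+\delta_{t+1})\,\delta_t .
\]

A \emph{block} is a stretch of $4d$ steps. If all its labels are $\lo$, we call it \emph{neutral}; it leaves the vector of deviations unchanged. Changing one label has the following effects.
\begin{itemize}
\item The label $\lD^\pm$ at place $2d+i+1$ multiplies the $i$-th deviation by $2^{\pm1}$, for $1\le i\le d$.
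\item The label $\lE^\pm$ at place $2d+2$ multiplies the first deviation by $\exp(\pm\gamma(v+\delta))$. Here $v$ is the scalar at that place and $\delta$ is the second deviation.
\item The label $\lT^\pm$ at place $2d+2$ changes the room.
\end{itemize}

Put $N=(\gamma\rho)^{-1}$, an integer in $[\rho^{-1},\rho^{-2}]$. The route for the room $u$ and the letter $e$ has four parts.
\begin{enumerate}
\item[(i)] One neutral block, then $\log_2\lambda^{-1}$ blocks doubling the last deviation.
\item[(ii)] $2\rho^{-2}$ neutral blocks.
\item[(iii)] If $e=\lD^\pm$, one block multiplying the first deviation by $2^{\pm1}$. If $e=\lT^\pm$ and the target lies in the adjacent old room, one block with label $\lT^\pm$. If $e=\lE^\pm$, first $5\log_2\rho^{-1}$ blocks doubling the second deviation, then $N$ blocks with label $\lE^\pm$, then $5\log_2\rho^{-1}$ blocks halving the second deviation. In the other cases this part is empty.
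\item[(iv)] $\log_2\lambda^{-1}$ blocks halving the first deviation, one neutral block, and one more step of type $\lo$.
\end{enumerate}
Its length is at most $C\rho^{-2}$.

The scalars are of three kinds.
\begin{itemize}
\item The first $d-1$ scalars, and $v_{n+1},\dots,v_{n+d-1}$, are the coordinates of the base points.
\item In part (iii) of a route with $e=\lE^\pm$, the scalars with index $\equiv2\pmod d$ are called \emph{wide}. They are all equal to $-\rho\kappa'_e$.
\item The remaining scalars, up to $v_n$, are called \emph{private}.
\end{itemize}
Give distinct serial numbers $\nu\le C\rho^{-3}$ to the base coordinates and to the places in all routes, consecutively along each route. A private scalar in part (ii) with index $\equiv i\pmod d$ is $u_i+\rho^5\nu$. The other private scalars, and the base coordinates, are $\frac14+\rho^5\nu$. All these numbers lie in $[\frac14,\frac45]$ and are at mutual distance at least $\rho^5$.

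Start from $A_q(\xi)$. After (i) the deviation is $\rho^6\xi$. Each block with label $\lE^\pm$ multiplies the first deviation by $\exp(\pm\gamma\rho(\xi_2-\kappa'_e))$, and $N\gamma\rho=1$. So the value of the route sends $A_q(\xi)$ exactly to $A_{q'}(\widehat S_e(\xi))$, where $\widehat S_e$ has width $R'$ and curvature $1$.

The entrance route starts with $d-1$ scalars equal to $0$, continues with private scalars, and ends at $A_q(z_*')$. If $\Omega$ and $s$ are given, it first goes once around the old rooms with $H$ blocks labelled $\lT^+$, inserting $s$ neutral blocks in each room of $\Omega$. In all cases it then halves each deviation $\rho^{-1}$ times. Its length is at most $C\rho^{-1}$.

Around each site take the box with half-side $\rho^5/3$ in the directions of private and base scalars, and $1/8$ in the other directions. Every interior site contains a private scalar, and no other site has that scalar in the same position. The first site of the entrance route is the only one with label $*$. So the boxes are disjoint. We use \eqref{eq:install} on the boxes of half the size, and \eqref{eq:cost} follows.

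\subsection{The errors}
Let $E^\theta$ multiply $\xi_1$ by $\exp(\theta(\xi_2-\kappa'_e))$ and fix the other coordinates. Before step $t$, the unperturbed position is
\[
\pi_t(\xi)=p_t+L_tE^{\theta_t}(\xi),\qquad|\theta_t|\le1 .
\]
Here $L_t$ is a signed permutation times a diagonal matrix, with $\|L_t\|\le\rho$ and $\|L_t^{-1}\|\le2\lambda^{-1}\rho^{-6}$. The map \eqref{eq:new} equals
\[
\widehat S_e\circ(\id+Y_n)\circ\dots\circ(\id+Y_1),\qquad \id+Y_t=\pi_t^{-1}\circ(\id+V_t)\circ\pi_t .
\]
On a fixed neighborhood of a new cube, $\|Y_t\|_{C^j}\le C_j\lambda^{-1}\rho^{-6}\eta_j$. Since $n\le C\rho^{-2}$, Lemma \ref{comp} gives the bound on $\eta_j'$, and the same bound for all partial compositions. So the perturbed deviations are at most $C\rho$ for wide scalars and $C\rho^6$ for the others, and the orbits stay in the smaller boxes. This also proves (4), by looking at the first step of each block in (ii), and (5), by looking at the end of (i).

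Along the entrance route no deviation is expanded. The deviations therefore stay below $\tau+C\rho^{-1}\eta_1\le2\rho^6$, and at the end they are below $2^{-1/\rho}+C\rho^{-1}\eta_1$. This gives the bound on $\tau'$. Items (1) and (6) hold by construction.

It remains to prove (3). By Lemma \ref{comp}, the new error differs in $C^{k+1}$ from $\sum_t\pi_t^*V_t$ by at most $C(\rho^{-8}\eta_{k+2})^2$. We have
\[
\pi_t^*V_t=(E^{\theta_t})^*W_t,\qquad W_t=L_t^{-1}V_t(p_t+L_t\,\cdot\,).
\]
Outside the $N$ blocks with label $\lE^\pm$ we have $\theta_t\in\{0,\pm1\}$. The field $W_t$ is within $C\rho^{k-5}\eta_{k+1}$ of its Taylor polynomial of degree $k$, and the pullback of that polynomial lies in $\mathcal P_k$.

Now fix a place in the block and let the block run through these $N$ blocks. The cube, the room and $L_t$ do not change. The number $\theta=|\theta_t|$ runs through $i/N$, for $0\le i<N$ or for $0<i\le N$. Moreover $p_t=p+\theta p'$ with $|p'|\le C\rho^3$. Taylor expansion of degree $k$ in $(\theta,\xi)$ shows that $\pi_t^*V_t$ is within $C\rho^{k-5}\eta_{k+1}$ of $Y(\theta)$, for a single $Y\in\mathcal Q_k$ of norm at most $C\rho^{-6}\eta_{k+1}$. Here we use that $\mathcal Q_k$ is invariant under translation of the coordinates other than $z_2$. By the Euler--Maclaurin formula, $\sum_iY(i/N)$ is within $CN^{-k}\|Y\|$ of $\mathcal P_k$.

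The total remainder is at most $C\rho^{k-7}\eta_{k+1}\le\rho^{k+1}$, which proves (3). \qed

\section{Proof of Theorem \ref{correction}}\label{s:corr}

\subsection{Linear response}
In this subsection and the next, $\gamma=1$, the rooms are indexed by $\mathbb Z$, and routes act on all of $\R^d$. A \emph{word} is a route without the label $*$, or a single kick. Words are concatenated by overlapping $d-1$ labels $\lo$ and adding the two adjacent kicks. We write $w'w$ for $w$ followed by $w'$.

Put $E(z)=(e^{z_2}z_1,z_2,\dots,z_d)$. Since $S_\lo^{2d}=\id$, the values of words form a group $\Gamma$, and every element of $\Gamma$ is the value of a word without $\lT^\pm$. The group is generated by $S_\lo$, $E$, the kicks, and the doubling of $z_1$. It contains the shears in all coordinate directions, hence $SL_d(\R)$ and the translations. Commutators of $E$ with translations of $z_2$ give all the scalings $z_1\mapsto sz_1$, $s>0$. So $\Gamma$ contains the orientation-preserving affine group. Translations and homotheties are values of smooth families of words with fixed labels.

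\begin{lem}\label{span}
The linear span of the fields $g^*\partial_i$, for $g\in\Gamma$ and $1\le i\le d$, contains every polynomial vector field.
\end{lem}

\begin{proof}
The span is $\Gamma$-invariant. It contains $z_1^j\partial_d$, which is a difference $G_\psi^*\partial_1-\partial_1$. The divergence-free homogeneous fields of degree $j$ form an irreducible $SL_d$-module, so they all belong to the span. So does $E^*(z_3^j\partial_2)=z_3^j(\partial_2-z_1\partial_1)$, whose divergence is $-z_3^j$. Its linear conjugates give all powers of linear forms as divergences, and these powers span the polynomials.
\end{proof}

Let $\mathcal V$ be the finite-dimensional space of families $V=(V_{\omega,\mathsf C})$ with $V_{\omega,\mathsf C}\in\mathcal P_k$ and $\omega\in\{-1,0,1\}$. Cubes are identified with strings of labels, so $\mathcal V$ does not depend on the width. The \emph{response} of a word is the vector field
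\[
r_w(V)=\frac{d}{ds}\Big|_{s=0}w^{-1}\circ w_{sV}.
\]
It is linear in $V$, and $r_{w'w}=r_w+w^*r_{w'}$.

Let $\mathcal W_0$ be the class of words in room $0$ without $\lT^\pm$. Let $\mathcal W_{\pm1}$ be the class of words that start in room $0$ and stay in the rooms $0$ and $\pm1$. A word is \emph{null} if it ends in room $0$ and its value is the identity. For $\iota\in\{0,\pm1\}$ put
\[
\mathcal N_\iota=\{V\in\mathcal V:\ r_w(V)\equiv0\text{ for all null }w\in\mathcal W_\iota\}.
\]
We first show that the errors which null words cannot detect are just changes of the function $P_f$.

\begin{lem}\label{gauge}
There is a linear rule assigning a function $\Pi_\omega\in C^\infty(\R^{d-1})$ to the errors of room $\omega$, the same rule for each room, with the following property. Put $U_\omega=\Pi_\omega(x)\partial_y$. If $w\in\mathcal W_\iota$ ends in room $\omega$, then its \emph{defect}
\[
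\Delta_w(V)=r_w(V)-w^*U_\omega+U_0
\]
vanishes identically for all $V\in\mathcal N_\iota$.
\end{lem}

\begin{proof}
Let $V\in\mathcal N_0$. Following $w\in\mathcal W_0$ by a word with the inverse value shows that $r_w(V)$ depends only on the value $g$ of $w$. Call it $c(g)$. Then $c(g'g)=c(g)+g^*c(g')$, and $c$ vanishes on kicks.

Let $\mathrm{tr}_p$ be the translation by $p$, and put $U(p)=c(\mathrm{tr}_p)(0)$. This field is smooth, and the cocycle identity gives $c(\mathrm{tr}_p)=\mathrm{tr}_p^*U-U$. So the cocycle $c'(g)=c(g)-g^*U+U$ vanishes on translations.

If $g$ is affine, it normalizes the translations, so $c'(g)$ is a constant field. Adding a constant to $U$, we arrange that $c'(2\,\id)=0$. A linear map commutes with $2\,\id$, so its constant is invariant under $2\,\id$ and is zero. Thus $c'$ vanishes on all affine maps in $\Gamma$.

Both $c$ and $c'$ vanish on affine kicks, so $U$ is invariant under them. This forces $U=\Pi(x)\partial_y$. Then $U$ is invariant under all kicks. Hence $c'$ vanishes on all kicks, and on their conjugates by powers of $S_\lo$.

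Conjugating a coordinate translation by $E$ gives a shear or an affine map. So $c'(E)$ is a constant vector $p$. Since $E$ commutes with the scalings of $z_i$ for $i\ne2$, only $p_2$ can be non-zero. If $L$ doubles $z_2$, then $E\circ L=L\circ E^2$, which gives $p_2/2=2p_2$. Hence $c'=0$ on $\Gamma$.

The field $U$ is unique, because no non-zero field is invariant under the affine group. So $\Pi$ depends linearly on $V\in\mathcal N_0$, and only on the errors of room $0$ on cubes without $\lT^\pm$. Extend this rule linearly to arbitrary errors on those cubes, and use it in every room. This settles the case $\iota=0$.

Now let $V\in\mathcal N_\iota$ with $\iota=\pm1$. Take words $t$ from room $0$ to room $\iota$, and $t'$ back, both with identity value. The words $t't$ and $t'wt$ are null whenever $w$ is a word in room $\iota$ with identity value and without $\lT^\pm$. So the case already treated applies in both rooms: words without $\lT^\pm$ have zero defect in either room.

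Defects satisfy the same cocycle identity as responses, and they vanish for null words. Consider the null word made of $t$, a word with value $g$ in room $\iota$, then $t'$, then a word with value $g^{-1}$ in room $0$. It gives $\Delta_t+g^*\Delta_{t'}=0$ for all $g\in\Gamma$. Hence $\Delta_t=\Delta_{t'}=0$. Every $w\in\mathcal W_\iota$ can be completed to a null word by $t'$, if needed, and a word of $\mathcal W_0$. So $\Delta_w(V)=0$.
\end{proof}

\subsection{Words with no response}
Let $\mathcal J$ be the space of $k$-jets at $0$ of vector fields. Let $\mathcal L_\iota$ be the space of linear maps $\mathcal V\to\mathcal J$ that vanish on $\mathcal N_\iota$. By Lemma \ref{gauge}, $j^k\Delta_w\in\mathcal L_\iota$ for every $w\in\mathcal W_\iota$. For null words $\Delta_w=r_w$.

\begin{lem}\label{onto}
Every element of $\mathcal L_\iota$ equals $j^k\Delta_w$ for some null word $w\in\mathcal W_\iota$. Moreover, there is a smooth family of null words with fixed labels on which $w\mapsto j^k\Delta_w\in\mathcal L_\iota$ is a submersion at some point.
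\end{lem}

\begin{proof}
Let $\Sigma\subset\mathcal L_\iota$ be the set of these jets. It is an additive semigroup. Let $\mathcal C$ be its closed convex cone. Let $\mathcal T$ be the span of the tangent vectors to the curves in $\Sigma$ that come from smooth families of null words with fixed labels.

Fix a null word $w$, a point $p$, a matrix $L\in GL_d^+(\R)$ and $g\in\Gamma$. For $s>0$ put $g_s(z)=p+sLg(z)$. Take smooth families $\sigma_s,\sigma_s'\in\mathcal W_0$ with values $g_s$ and $g_s^{-1}$. For each integer $n\ge0$, the word $\sigma_s'w^n\sigma_s$ is null, with response
\[
r_{\sigma_s'\sigma_s}+n\,g_s^*r_w .
\]
Letting $n\to\infty$ shows that $j^kg_s^*r_w\in\mathcal C$. Comparing $n=0$ with $n=1$ shows that its derivative in $s$ lies in $\mathcal T$, so $j^k(g_s^*r_w-g_1^*r_w)\in\mathcal T$. Multiply by $s$ and let $s\to0$. Both $\mathcal C$ and $\mathcal T$ then contain
\[
V\mapsto j^kg^*\bigl(L^{-1}r_w(V)(p)\bigr),
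\]
where the vector in parentheses is regarded as a constant field.

Every matrix of rank one is a limit of matrices $L^{-1}$. So $\mathcal C$ and $\mathcal T$ contain $V\mapsto\alpha(r_w(V)(p))\,j^kg^*\partial_i$ for every linear form $\alpha$. As $\alpha$, $w$ and $p$ vary, the functionals $\alpha(r_w(\cdot)(p))$ span the annihilator of $\mathcal N_\iota$. With Lemma \ref{span} we get $\mathcal C=\mathcal T=\mathcal L_\iota$.

Concatenating one-parameter families whose tangent vectors form a basis gives the submersion. In particular $\Sigma$ contains a ball $B(\Theta_0,\epsilon)$. The convex cone generated by $\Sigma$ is dense, hence is all of $\mathcal L_\iota$. So $-\Theta_0=\sum c_i\Theta_i$ with $c_i\ge0$ and $\Theta_i\in\Sigma$. For every $n$, the semigroup $\Sigma$ contains the ball of radius $n\epsilon$ centered at $n\Theta_0+\sum\lfloor nc_i\rfloor\Theta_i$. These centers are bounded, so $\Sigma=\mathcal L_\iota$.
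\end{proof}

For small $\rho\ge0$ let $S_{e,\rho}$ be $S_e$ with $m_e(z_2)$ replaced by $m_e(z_2-\rho\kappa'_e)$, where $\kappa'_e$ refers to width $1$. Then $\xi\mapsto\rho^{-1}S_{e,\rho}(\rho\xi)$ is the model $\widehat S_e$ of width $1$ and curvature $\rho$.

\begin{prop}\label{design}
For each $e\in\mathfrak E$ there is a word $w^e\in\mathcal W_{\iota(e)}$ ending in room $\iota(e)$, with fixed labels and with kicks depending smoothly on small $\rho\ge0$, such that
\[
j^kw^e=j^kS_{e,\rho},\qquad j^k\Delta_{w^e}=0 .
\]
Moreover, for the starting point $0$, the scalars $v_d,\dots,v_n$ of these seven words are all non-zero and pairwise distinct.
\end{prop}

\begin{proof}
Consider the map $\Psi(w)=(j^kw,j^k\Delta_w)$, with values in the $k$-jets of maps times $\mathcal L_{\iota(e)}$. Here the labels are fixed and the kicks vary in a sufficiently large finite-dimensional space that contains the constants.

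By Lemma \ref{span}, a suitable product of conjugates of small translations is a family of words whose $k$-jet is a submersion at a null word. Concatenate it with the family of Lemma \ref{onto}. We obtain a null word $Z$ at which $\Psi$ is a submersion.

Take a word $w\in\mathcal W_{\iota(e)}$ with value $S_e$ that ends in room $\iota(e)$. By Lemma \ref{onto} there is a null word $Z'$ such that $W=wZ'ZZZ$ has $\Psi(W)=(j^kS_e,0)$. Varying any one copy of $Z$ already makes $\Psi$ a submersion at $W$. So the level set of $\Psi$ through $W$ is a manifold near $W$.

Fix $t\in[d,n]$ and another index $t'$. By adding constants to the kicks, we can move $v_t$ at unit speed while keeping all other scalars, and the final point, fixed. The resulting variation of $\Psi$ can be cancelled by varying a copy of $Z$ that produces neither $v_t$ nor $v_{t'}$. This second variation does not move the final point, so it does not move the scalars produced outside that copy.

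Hence $v_t$ and $v_t-v_{t'}$ have non-zero differentials on the level set. A generic nearby point of the product of the seven level sets has the required distinct non-zero scalars. Finally, the implicit function theorem allows us to move the target from $S_e$ to $S_{e,\rho}$.
\end{proof}

\subsection{The end of the proof}
Choose $R_k$ exceeding by $1$ the absolute values of all scalars in Proposition \ref{design}. We apply Section \ref{s:routes} with $\varrho=\rho$, $\lambda=1$, the base point $0$ in every room, and the routes $w^e$.

As entrance route take one of fixed length, with labels $*,\lo,\dots,\lo$ and constant kicks, ending at $\rho z_*'$. Choose its scalars $v_d,\dots,v_n$ in $(0,1)$, distinct from each other and from those above. Then the interior sites are distinct and differ from the base point, uniformly in $\rho$. So we can take disjoint boxes of fixed size. All deviations are $O(\rho)$, so the orbits stay in the boxes.

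Write the errors as $V=V^\circ+V^\bullet$, where $V^\circ$ has entries in $\mathcal P_k$, $\|V^\circ\|\le C\eta_{k+2}$ and $\|V^\bullet\|_{C^{k+1}}\le\zeta$. In each room let $\Pi$ be the function assigned to $V^\circ$ by Lemma \ref{gauge}. This gives \eqref{eq:cost} and the bounds on $Q'$, $T'$ and $\tau'$.

Let $w=w^e$. On a fixed neighborhood of $0$, Lemma \ref{comp} gives
\[
w^{-1}\circ G_{\Pi'}^{-1}\circ w_V\circ G_\Pi=\id+\Delta_w(V^\circ)+O(\eta_{k+2}^2+\zeta)\quad\text{in }C^k .
\]
Put $Y=S_{e,\rho}^{-1}\circ G_{\Pi'}^{-1}\circ w_V\circ G_\Pi-\id$. By Proposition \ref{design} and Lemma \ref{comp},
\[
|j^kY|\le C(\eta_{k+2}^2+\zeta),\qquad \|Y\|_{C^j}\le C_j(1+\eta_j).
\]
By \eqref{eq:new}, the new error is $\rho^{-1}Y(\rho\xi)$. Taylor's formula gives the bound on $\eta_j'$. \qed

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s:main}

To an integer $p$ we associate $k=p^4$ and $m=\lceil\log_2k\rceil$. Fix a large $p_0$, and then a power $\rho_0$ of $1/2$ that is small in terms of $p_0$.

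\subsection{The open set}
Take width $1$, curvature $1$, a single room, $x_0=0$, $a=1$, $b=\rho_0$, $\Phi=0$ and $P_f=0$. The cubes are pairwise disjoint. Their images under the maps $\widehat S_e$ are also pairwise disjoint, and they miss $z_*$.

By the disc theorem \cite{Pa}, there is a diffeomorphism $f_0$ supported in the chart with the following two properties.
\begin{itemize}
\item It sends a neighborhood of each $\chi_0(\mathsf C)$ to a separate disc far from $X\times[-2,2]$ and from $D$. It sends this disc back so that $f_0^2\circ\chi_0=\chi_0\circ\widehat S_e$ near $\mathsf C$.
\item It sends $\overline D$ into an arbitrarily small neighborhood of $\chi_0(z_*)$.
\end{itemize}
Let $\mathcal U$ be a small $C^{k_0+2}$ neighborhood of $f_0$. For every $\mathcal K\subset\mathcal U$ we get a return system $\mathcal R_0$, with $Q_e=2$ and $T=1$, satisfying $\eta_{k_0+2}\le\rho_0^{21}$ and $\tau\le\rho_0^6$. If $\mathcal K$ is compact, all its $\eta_j$ are finite.

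\subsection{The induction}
Suppose that $\mathcal R_i$ has width $1$ and curvature $1$. Suppose also that, with $\rho=\rho_i$ and $p=p_i$,
\begin{equation}\label{eq:ind}
\eta_{k+2}\le\rho^{21},\qquad\tau\le\rho^6,\qquad b\le\rho a .
\end{equation}

A \emph{round} is an application of Theorem \ref{routing} with $\lambda=1$ and $R'=R_k$, followed by Theorem \ref{correction}. If $\eta_{k+2}\le\rho^K$ with $K\ge21$, and $\tau\le\rho^6$, then after a round $\tau\le\rho^6$ still holds and
\begin{equation}\label{eq:round}
\eta_{k+2}\le C(\rho^{2K-17}+\rho^k)\le\rho^{\min(2K-18,\,k-1)}.
\end{equation}

Stage $i$ begins with $m$ rounds. In the first we take $\ell=\ell_i:=\lfloor\rho^{-1/d}\rfloor$, and in the others $\ell=1$. The quantity $K-18$ doubles in each round until the cap in \eqref{eq:round} is reached. So we arrive at a system $\widetilde{\mathcal R}_i$ with $\eta_{k+2}\le\rho^{k-1}$.

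Now put $\rho_{i+1}=\rho^{p^2}$. Apply Theorem \ref{routing} once more, with $R'=1$, $\ell=1$ and
\[
\lambda=\rho^{p^3}=\rho_{i+1}^{\,p}.
\]
The result is $\mathcal R_{i+1}$. Its $\eta_{k+2}$ and $\tau$ are at most $C\rho^{k-9-p^3}\le\rho_{i+1}^{21}$. So \eqref{eq:ind} holds with $\rho_{i+1}$ and the same $p$.

Let $\mathcal K$ be compact. We claim that $p$ can be increased from time to time. Keep $p$ constant and fix $j\ge k+2$. A round replaces $\eta_j$ by at most $C_j(\rho^{K'}+\rho^{k-8}\eta_j)$, where $K'$ is the last exponent in \eqref{eq:round}. So a whole stage replaces $\eta_j$ by at most
\[
C_j\,\rho^{k-16-p^3}(1+\eta_j).
\]
Since $k-16-p^3>21p^2$ and $\rho_i\to0$, the system $\mathcal R_i$ has $\eta_j\le\rho_i^{21}$ for all large $i$. Taking $j=(p+1)^4+2$, we may then replace $p$ by $p+1$ in \eqref{eq:ind}.

We let $p_i\to\infty$ in this way. We do it so slowly that $(2m_i+1)C_j\le\rho_i^{-1/2}$ for all the constants of stage $i$ with $j\le k_i+2$. By \eqref{eq:cost}, the total change of $P_f$ in $C^1$ is then at most $\sum\rho_i^{1/2}\le1/2$, as the two theorems require.

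Let $L_i=\log(1/\rho_i)$, so that $L_{i+1}=p_i^2L_i$. Index the data of $\mathcal R_i$ by $i$, and let $\tilde b_i$ be the number $b$ of $\widetilde{\mathcal R}_i$. A refinement in stage $i$ increases each of $\log H$, $\log Q$, $\log(T+Q)$ and $\log(1/a)$ by $O(L_i)$. The same is true of $\log(1/b)$, apart from the factor $\lambda$. Summing over the stages gives
\begin{equation}\label{eq:size}
\begin{gathered}
\log H_{i+1},\ \log Q_{i+1},\ \log T_{i+1},\ \log(1/a_{i+1})\le c\,m_iL_i,\\
\log(1/\tilde b_i)\le c\,p_iL_i,
\end{gathered}
\end{equation}
with $c$ independent of $i$ and $p_0$. Both right-hand sides are $O(L_{i+1}/p_i)$.

\subsection{The limit map}
Throughout stage $i\ge1$ we have $b\le\rho_i^{\,p_i-1}$ and $a\ge\rho_i^{\,cm_i}$. By \eqref{eq:cost}, for $j\le p_i$ the function added to $\Phi$ during this stage has $C^j$ norm at most
\begin{equation}\label{eq:conv}
\rho_i^{\,p_i-2-j(cm_i+6)} .
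\end{equation}
Since $m_i=O(\log p_i)$, these bounds are summable for each $j$. So $\Phi$ converges in $C^\infty$ to a compactly supported function $\Phi_\infty$ that does not depend on $f$. We put $g=g_{\Phi_\infty}$.

Fix $f\in\mathcal K$ and let $F=f\circ g$. For each return system of the construction, all later changes of $\Phi$ are supported in its set $X$. So (R2) holds for $F$, and every point of $D$ first enters $X\times[-2,2]$ exactly at time $T$. These times tend to infinity. If both $x$ and $F^n(x)$ were in $D$ with $n\ge1$, their entrance times would differ by $n$ as soon as $T>n$. Hence $D$ is a wandering domain.

\subsection{The emergence}
We still have to use item (6) of Theorem \ref{routing}. For $n\ge1$, the first routing of stage $n$ creates rooms $(0,u)$, $u\in\Lambda_{\ell_n}$, inside room $0$ of $\mathcal R_n$. A \emph{task} is a pair $(n,I)$ with $n\ge1$ and $\emptyset\ne I\subset\Lambda_{\ell_n}$. Assign to each stage $i\ge2$ a task with $n<i$, so that every task is used infinitely often.

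In the first routing of stage $i$, let $\Omega$ consist of one room of $\mathcal R_i$ inside each $(0,u)$ with $u\in I$. Let $s=\lceil\rho_i^{-1/2}\rceil$. By \eqref{eq:size}, and since $p_0$ is large,
\[
H_i(s+1)\le\rho_i^{-1}\qquad\text{and}\qquad T_i+4dH_iQ_i=o(s).
\]
So at the end of the passages described in (6), every $x\in D$ has spent a fraction $1/|I|-o(1)$ of its time in passages of type $\lo$ in each room of $\Omega$.

For $u\in\Lambda_{\ell_n}$ define
\[
B_u=\widetilde\chi_0\bigl(\bar p+\rho_{n-1}^6\{\xi:|\xi-u|\le\rho_n\}\bigr).
\]
Here $\widetilde\chi_0$ is the chart of room $0$ of $\widetilde{\mathcal R}_{n-1}$, and $\bar p$ is the point given by (5) for the routing that produces $\mathcal R_n$. The grid $\Lambda_{\ell_n}$ has spacing $1/(4\ell_n)\gg\rho_n$, and $\|P_f\|_{C^1}\le1/2$. Hence the sets $B_u$ are at mutual distance at least
\[
\sigma_n=c'\,\tilde b_{n-1}\,\rho_{n-1}^6/\ell_n ,
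\]
where $c'>0$ depends only on the chart and the metric.

A passage of type $\lo$ in a room inside $(0,u)$ is a concatenation of passages in the room $(0,u)$. By (4) and (5), it spends a fraction at least $w_n=1/(10dQ_n)$ of its time in $B_u$. The sets $B_u$ are closed, and each task is used infinitely often. So for every $x\in D$ and every task $(n,I)$, there is $\mu_I\in\mathcal A_x(F)$ with
\[
\mu_I(B_u)\ge w_n/|I|\qquad\text{for all }u\in I .
\]
Lemma \ref{count} gives, with $\epsilon_n=\sigma_nw_n/16$,
\[
\log_2\mathscr E_x(\epsilon_n,F)\ge\lfloor w_n\ell_n^d/32\rfloor .
\]
By \eqref{eq:size}, for large $n$,
\begin{equation}\label{eq:final}
\frac{\log\log\mathscr E_x(\epsilon_n,F)}{-\log\epsilon_n}\ \ge\ \frac{1-O(1/p_{n-1})}{1/d+O(1/p_{n-1})} .
\end{equation}
The right-hand side tends to $d$. With \eqref{eq:upper}, this proves Theorem \ref{A}.

For Theorem \ref{B}, take $\mathcal K=\mathcal U$ and keep $p_i=p_0$ for all $i$. Only $\eta_{k_0+2}$ is then used, so compactness is not needed. If $p_0$ is large in terms of $r$ and $\epsilon$, then \eqref{eq:conv} is summable for $j=r$, and the right-hand side of \eqref{eq:final} is at least $d-\epsilon$. \qed

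\end{document}
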